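\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ser}{\mathbin{\oplus_S}}
\newcommand{\pll}{\mathbin{\oplus_P}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\st}[1]{\langle #1\rangle}

\title{The Bunkbed Conjecture is true for Series--Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bunkbed conjecture, now known to be false in general, says that in percolation on $G\,\square\,K_2$ a vertex is at least as likely to be joined to a given vertex of its own layer as to the copy of that vertex in the other layer. We prove it for all series--parallel graphs, and so for all outerplanar graphs, with arbitrary weights and in every random-cluster model. The weighted statement fails for graphs of treewidth three.
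\end{abstract}

\maketitle

\section{Introduction}

This paper compares two connection probabilities in a random subgraph of a product graph. Our graphs are finite and loopless. The \emph{bunkbed graph} of $G$ consists of two copies of $G$, called \emph{layers}, together with an edge, called a \emph{post}, between the two copies $v$ and $\bar v$ of each vertex. A \emph{weighting} of $G$ assigns a number in $[0,1]$ to each edge and each vertex. Both copies of an edge inherit its weight, and each post inherits the weight of its vertex, so that every edge $e$ of the bunkbed graph has a weight $p_e$. A \emph{configuration} is a set $\omega$ of edges of the bunkbed graph, and its \emph{clusters} are the components of the spanning subgraph that it determines. We write $k(\omega)$ for the number of clusters, $u\conn v$ if $u$ and $v$ lie in the same cluster, and
\[
w(\omega)=\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e).
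\]
For $q>0$, the \emph{random-cluster measure} $\PP_q$ gives $\omega$ probability proportional to $w(\omega)q^{k(\omega)}$. Thus $\PP_1$ is independent bond percolation.

The following conjecture was made by Kasteleyn in 1985 (see van den Berg and Kahn \cite{BK}).

\begin{conjecture}[Bunkbed Conjecture]\label{conj:plain}
If all the weights are equal, then for any vertices $u$ and $v$ of $G$,
\[
\PP_1(u\conn v)\geq\PP_1(u\conn\bar v).
\]
\end{conjecture}

Equality of the weights is lost as soon as part of a graph is replaced by something smaller, so a stronger form is better suited to induction.

\begin{conjecture}[Weighted Bunkbed Conjecture]\label{conj:weighted}
The same inequality holds for every weighting of $G$.
\end{conjecture}

Conjecture~\ref{conj:plain} is known for complete graphs \cite{HL}, for complete bipartite graphs \cite{Ri}, and for each fixed graph when the weight is close enough to $1$ \cite{HKN}. H\"aggstr\"om \cite{Ha} proved the analogue for $\PP_2$ on all graphs, and Ayyer, Linusson and Ravichandran \cite{ALR} have studied other values of $q$. In general, however, the conjectures are false. The first counterexample was built from a hypergraph found by Hollom \cite{Ho}.

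\begin{theorem}[Gladkov, Pak and Zimin \cite{GPZ}]
Conjecture~\ref{conj:weighted} fails for a planar graph on $7222$ vertices in which every edge has weight $1/2$, three vertices have weight $1$, and the other vertices have weight $0$.
\end{theorem}

Attention therefore turns to smaller minor-closed classes. The weighted conjecture is preserved by gluing graphs at a vertex \cite{MP,De}, and Denart \cite{De} proved it for cactus graphs, that is, for graphs with no $K_4-e$ minor. A proof for outerplanar graphs was published by Linusson \cite{Li} in 2011, but it contained an error and the claim was withdrawn \cite{LiErr}. To our knowledge the resulting question has stayed open.

\begin{question}
Does the bunkbed conjecture hold for outerplanar graphs?
\end{question}

We show that it does. More generally, Theorem~\ref{thm:main} establishes the inequality for every weighting and every $q>0$ on all \emph{series--parallel graphs}, by which we mean the graphs with no $K_4$ minor or, equivalently, those of treewidth at most two. Theorem~\ref{thm:three} shows that ``two'' cannot be changed to ``three''.

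The method is adapted from the proof by Noble and Royle \cite{NR} of the Merino--Welsh conjecture for series--parallel graphs. They enlarge the quantities of interest to a vector of two-terminal parameters, on which the quantities for any larger graph depend linearly, and then show that every two-terminal piece can be replaced by a member of a short list. Here each piece that avoids $u$ is replaced by a non-negative combination of eleven irreducible pieces. The piece containing $u$ needs a second vector of parameters, which may have either sign, and the main step is to find a finite system of inequalities on this vector that all eleven pieces preserve. The idea of splitting an edge according to whether it is present in neither layer, one layer or both is taken from Linusson \cite{Li}. All the calculations can be checked by hand.

\section{Fans and Treewidth Three}

We first mark the limit of what can be proved. The construction below, including the use of long fans to imitate hyperedges, is that of \cite{Ho,GPZ}. Our only change is to attach the fans in an order that keeps the treewidth small. Later sections do not depend on this one.

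The \emph{fan} $F_n$ is a path on $n\geq2$ vertices, with ends $b$ and $c$, together with an \emph{apex} $a$ adjacent to the whole path. Keep each edge independently with probability $1/2$, and let $p_{abc}$, $p_{ab|c}$, $p_{ac|b}$, $p_{a|bc}$ and $p_{a|b|c}$ be the probabilities of the five partitions that the clusters can induce on $\{a,b,c\}$. Put
\[
\varepsilon=p_{a|bc}=2\cdot4^{-n},\qquad \Delta=p_{abc}\,p_{a|b|c}-p_{ab|c}\,p_{ac|b}.
\]
We need a version of an estimate from \cite{GPZ}.

\begin{lemma}\label{lem:fan}
As $n\to\infty$, we have $\Delta/\varepsilon\to+\infty$.
\end{lemma}

\begin{proof}
For $i<n$, the cluster of $b$ consists of the first $i$ vertices of the path with probability $4^{-i}$. So $b$ is separated from $a$ with probability $\sum_{i=1}^{n-1}4^{-i}+\varepsilon=(1+\varepsilon)/3$. Summing in the same way over the total size $j$ of the clusters of $b$ and $c$, and noting that they share a boundary edge when $j=n$, we get
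\[
p_{a|b|c}=\sum_{j=2}^{n-1}(j-1)4^{-j}+(n-1)\varepsilon=\frac{1+(3n-5)\varepsilon}{9}.
\]
It follows that $p_{ab|c}=p_{ac|b}=(2-(3n+1)\varepsilon)/9$ and $p_{abc}=(4+(3n-2)\varepsilon)/9$. Hence $\Delta=(3n-2)\varepsilon/9+O(n^2\varepsilon^2)$.
\end{proof}

\begin{theorem}\label{thm:three}
Conjecture~\ref{conj:weighted} fails for a planar graph of pathwidth, and hence treewidth, at most three.
\end{theorem}

\begin{proof}
Take a path from $u$ to $v$ made of six consecutive segments, each with $n-1$ edges. Add vertices $\alpha$, $\beta$ and $\gamma$, and turn the segments into copies of $F_n$ whose apexes are, in order,
\[
\alpha,\ \beta,\ \alpha,\ \gamma,\ \beta,\ \gamma.
\]
The graph is planar, as $\alpha$ and $\gamma$ can be drawn above the path and $\beta$ below it. For a path decomposition of width three, take one bag for each edge of the path, containing its two ends together with $\{\alpha,\beta\}$ in the first three segments and $\{\beta,\gamma\}$ in the last three. Give weight $1/2$ to the edges, weight $1$ to the apexes and weight $0$ to the other vertices. We identify the two copies of each apex.

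The edges chosen in the two copies of a fan induce a partition of $\{a,b,\bar b,c,\bar c\}$, where $b$ is the end nearer to $u$. The six partitions are independent, and we regard their common law $\mu$ as a formal linear combination of partitions. They determine
\[
\Psi=\mathbf 1[u\conn v]+\mathbf 1[\bar u\conn\bar v]-\mathbf 1[u\conn\bar v]-\mathbf 1[\bar u\conn v].
\]
Extend $\Psi$ multilinearly, so that $\Psi(\mu,\dots,\mu)=2\PP_1(u\conn v)-2\PP_1(u\conn\bar v)$.

Let a prime denote the exchange of $c$ with $\bar c$. If each of $\mu_1,\dots,\mu_6$ is invariant under exchanging the layers, then replacing $\mu_i$ by $\mu_i'$ negates $\Psi(\mu_1,\dots,\mu_6)$. To see this, exchange the two copies of every path vertex from the last vertex of the $i$th segment onwards. Therefore
\begin{equation}\label{eq:odd}
\Psi(\mu_1,\dots,\mu_6)=2^{-6}\,\Psi(\mu_1-\mu_1',\dots,\mu_6-\mu_6').
\end{equation}

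Outside an event of probability at most $2\varepsilon$, every block not containing $a$ is a singleton. Denote such a partition by its block containing $a$, written in square brackets. It cancels in $\mu-\mu'$ unless this block contains exactly one of $b,\bar b$ and exactly one of $c,\bar c$. The coefficients of $[abc]$ and $[ab\bar c]$ in $\mu$ are $p_{abc}p_{a|b|c}$ and $p_{ab|c}p_{ac|b}$. So, with $\nu=[abc]+[a\bar b\bar c]$, we have $\mu-\mu'=\Delta(\nu-\nu')+O(\varepsilon)$. By \eqref{eq:odd} and Lemma~\ref{lem:fan},
\[
\Psi(\mu,\dots,\mu)=\Delta^6\bigl(\Psi(\nu,\dots,\nu)+o(1)\bigr).
\]

A term of $\Psi(\nu,\dots,\nu)$ chooses a layer for each fan. For $1\leq i\leq5$, put $z_i=1$ if fans $i$ and $i+1$ choose the same layer, which joins their apexes, and put $z_i=0$ otherwise. Each vector $z$ arises twice, and the corresponding term is $(-1)^{5-\sum z_i}$ times
\[
\mathbf 1[\alpha\conn\gamma]=z_3+(1-z_3)(z_1+z_2-z_1z_2)(z_4+z_5-z_4z_5).
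\]
The signed sum over $z$ extracts the coefficient of $z_1z_2z_3z_4z_5$, which is $-1$. Thus $\Psi(\nu,\dots,\nu)=-2$, and the inequality fails for all large $n$.
\end{proof}

\section{Series--Parallel Graphs}

We use the notation of \cite{NR}. A \emph{two-terminal graph} has a \emph{source} $s$ and a different vertex $t$ as its \emph{sink}. The \emph{parallel connection} $G_1\pll G_2$ identifies the two sources and identifies the two sinks. The \emph{series connection} $G_1\ser G_2$ identifies the sink of $G_1$ with the source of $G_2$, and keeps the other two terminals. The graphs generated from $K_2$ by these operations are called \emph{TTSP graphs}.

\begin{lemma}\label{lem:ttsp}
If $v$ is a vertex of a simple series--parallel graph $G$, then $G$ is a subgraph of a TTSP graph with source $v$.
\end{lemma}

\begin{proof}
We may assume that $G$ has at least three vertices and is edge-maximal with no $K_4$ minor. Such a graph is built from triangles by pasting along edges \cite[Proposition~7.3.1]{Di}, and so is $2$-connected. Deleting any edge $st$ from a $2$-connected series--parallel graph leaves a TTSP graph with terminals $s$ and $t$ (see \cite{Du} or \cite[Lemma~3.1]{NR}). Choose an edge with $s=v$, and restore it by a parallel connection.
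\end{proof}

Fix $q>0$. Our parameters are indexed by partitions of $\{s,\bar s,t,\bar t\}$, and three symmetries of this set will be used throughout:
\begin{enumerate}
\item the \emph{flip} exchanges $s$ with $\bar s$, and $t$ with $\bar t$;
\item the \emph{twist}, denoted by a prime, exchanges only $t$ with $\bar t$;
\item the \emph{reversal} $r$ exchanges $s$ with $t$, and $\bar s$ with $\bar t$.
\end{enumerate}

A \emph{link} is a flip-invariant real linear combination of partitions. A \emph{state} is a partition with one marked block. We write a state by giving its marked block first and omitting unmarked singletons; for instance $\st{s\mid\bar s\bar t}$ has marked block $\{s\}$ and unmarked blocks $\{\bar s,\bar t\}$ and $\{t\}$. Let $W$ be the real vector space generated by the states, subject to the relations that the flip of each state is its negative. Of the $37$ states, five are fixed by the flip and so vanish in $W$. Hence $W$ has dimension $16$.

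Let $G$ be a weighted two-terminal graph. A configuration $\omega$ induces a partition $\pi(\omega)$ of $\{s,\bar s,t,\bar t\}$, and has some number $k_0(\omega)$ of clusters that avoid this set. The \emph{link of $G$} is
\[
\mu(G)=\sum_\omega w(\omega)q^{k_0(\omega)}\pi(\omega).
\]
For a vertex $u$ of $G$, the \emph{signal} $\xi(G,u)\in W$ is given by the same sum, with the block lying in the cluster of $u$ marked. Terms with no such block are omitted.

The two connections can be performed on partitions. Let $\pi_1\pll\pi_2$ be the finest common coarsening of $\pi_1$ and $\pi_2$. To form $\pi_1\ser\pi_2$, identify $t,\bar t$ in $\pi_1$ with $s,\bar s$ in $\pi_2$, merge overlapping blocks, delete the two identified points, and multiply by $q$ for each block that disappears. If one argument is a state, then the mark is carried along, and the result is $0$ if the marked block disappears. We extend these operations bilinearly. They commute with the flip, so two links combine to give a link, and a link combines with an element of $W$ to give a well-defined element of $W$.

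When a weighted graph is a connection of $G_1$ and $G_2$, we give each shared vertex its original weight in $G_1$ and weight $0$ in $G_2$.

\begin{lemma}\label{lem:compose}
Let $G=G_1\oplus G_2$, where $\oplus$ is either connection. Then $\mu(G)=\mu(G_1)\oplus\mu(G_2)$. Moreover, $\xi(G,u)=\xi(G_1,u)\oplus\mu(G_2)$ if $u$ is in $G_1$, and $\xi(G,u)=\mu(G_1)\oplus\xi(G_2,u)$ if $u$ is in $G_2$.
\end{lemma}

\begin{proof}
Configurations of non-zero weight for $G$ correspond to pairs of such configurations for $G_1$ and $G_2$, and the weights multiply. Clusters of the two parts can meet only at copies of the shared vertices. A cluster counted by $k_0$ for $G$ is either counted by $k_0$ for one of the parts, or corresponds to a block that disappears.
\end{proof}

Writing a partition as the list of its non-singleton blocks, we name five links:
\[
O=[\ ],\qquad L=[st]+[\bar s\bar t],\qquad I=[st\mid\bar s\bar t],\qquad \Pi_s=[s\bar s],\qquad \Pi_t=[t\bar t].
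\]
The first three represent an edge present in neither layer, in one layer and in both layers, and the last two represent posts. Note that $O$ is the identity for $\pll$, and $I$ is the identity for $\ser$.

Table~\ref{tab:states} defines states $a_1,\dots,a_8$ and shows how these links act on them and on their twists. We write $b_i=r(a_i)$. The states $a_1$, $a_6$, $a_7$ and $a_8$ are their own twists. Each entry comes from at most two applications of the definitions; for example,
\[
a_4'\pll L=\st{\bar t\mid s\bar st}+\st{\bar st\bar t}=-b_7-a_8.
\]

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
a& a\pll\Pi_t & L\ser a & a\ser L & a\ser O & a\pll L\\ \hline
a_1=\st{s} & a_6 & qa_1 & 2qa_1 & q^2a_1 & a_2+a_3\\
a_2=\st{s\mid\bar s\bar t} & a_7 & a_1 & a_1+qa_2 & qa_1 & a_2+a_5\\
a_2'=\st{s\mid\bar st} & a_7 & a_1 & a_1+qa_2' & qa_1 & a_7+b_8\\
a_3=\st{st} & a_8 & qa_3+b_1 & a_1+qa_3 & qa_1 & a_3+a_5\\
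a_3'=\st{s\bar t} & a_8 & qa_3'-b_1 & a_1+qa_3' & qa_1 & a_8-b_8\\
a_4=\st{t\mid\bar s\bar t} & -a_8 & qa_4+b_1 & b_1 & 0 & a_4+a_5\\
a_4'=\st{\bar t\mid\bar st} & -a_8 & qa_4'-b_1 & -b_1 & 0 & -a_8-b_7\\
a_5=\st{st\mid\bar s\bar t} & 0 & a_3+a_4 & a_2+a_3 & a_1 & 2a_5\\
a_5'=\st{s\bar t\mid\bar st} & 0 & a_3'+a_4' & a_2'+a_3' & a_1 & 0\\
a_6=\st{s\mid t\bar t} & a_6 & qa_6 & 2a_1 & qa_1 & a_7+a_8\\
a_7=\st{s\mid\bar st\bar t} & a_7 & a_6 & a_2+a_2' & a_1 & a_7\\
a_8=\st{st\bar t} & a_8 & qa_8 & a_3+a_3' & a_1 & a_8\\ \hline
\end{array}
\]
\caption{The action of the basic links on states}
\label{tab:states}
\end{table}

The formulas become shorter in coordinates that diagonalise the twist. Put $A_i=(a_i+a_i')/2$ and $B_i=r(A_i)$, and for $x\in\reals^8$ put $A(x)=\sum x_iA_i$ and $B(x)=\sum x_iB_i$. The twist fixes $A(x)$. It negates $B(x)$, because $B(x)$ is fixed by exchanging $s$ with $\bar s$ and is negated by the flip. The reversal sends $a_2,a_3,a_4,a_5$ to $a_4,a_3,a_2,a_5$, and sends $a_2',a_3',a_4',a_5'$ to $-a_4',-a_3',-a_2',-a_5'$. Consequently
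\begin{equation}\label{eq:change}
a_2=A_2+B_4,\qquad a_3=A_3+B_3,\qquad a_4=A_4+B_2,\qquad a_5=A_5+B_5,
\end{equation}
and the $A_i$ and $B_i$ together form a basis of $W$.

Define linear forms on $\reals^8$ by
\begin{align*}
f_1&=x_1+x_6, & g_1&=2qx_1+x_2+x_3+2x_6,\\
f_2&=x_2+x_7, & g_2&=qx_2+x_5+2x_7,\\
f_3&=x_3-x_4+x_8, & g_3&=qx_3+x_5+2x_8,
\end{align*}
and set $\ell=(qg_1+g_2+g_3)/2$ and $\sigma=x_2+x_3+x_4+2x_5$. Define linear maps by
\begin{align*}
M_1x&=(0,\ 0,\ 0,\ 0,\ 0,\ f_1,\ f_2,\ f_3),\\
M_2x&=(qx_1+x_2,\ 0,\ qx_3+x_5,\ qx_4+x_5,\ 0,\ qx_6+x_7,\ 0,\ qx_8),\\
M_3x&=(g_1,\ g_2,\ g_3,\ 0,\ 0,\ 0,\ 0,\ 0),\\
M_4x&=(0,\ 2x_1+x_2,\ 2x_1+x_3,\ x_4,\ \sigma,\ 0,\ x_2+2x_6+2x_7,\ x_3-x_4+2x_6+2x_8),\\
M_5x&=(0,\ x_4,\ 2x_1+x_3,\ 2x_1+x_2,\ \sigma,\ 0,\ -x_4,\ x_2-x_3).
\end{align*}

\begin{lemma}\label{lem:action}
Suppose that $\xi=A(x)+B(y)$. Then
\begin{align*}
\xi\pll\Pi_t&=A(M_1x),\\
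\xi\ser O&=\ell(x)\,a_1,\\
\xi\ser L&=A(M_3x)+B(M_2y),\\
2(\xi\pll L)&=A(M_4x+M_5y)+B(M_5x+M_4y).
\end{align*}
\end{lemma}

\begin{proof}
Averaging the rows for $a_i$ and $a_i'$ in Table~\ref{tab:states} gives
\[
A(x)\pll\Pi_t=A(M_1x),\quad L\ser A(x)=A(M_2x),\quad A(x)\ser L=A(M_3x),\quad A(x)\ser O=\ell(x)a_1,
\]
and also
\begin{align*}
2(A(x)\pll L)={}&(2x_1+x_2)a_2+(2x_1+x_3)a_3+x_4a_4+\sigma a_5+(x_2+2x_6+2x_7)a_7\\
&+(x_3-x_4+2x_6+2x_8)a_8-x_4b_7+(x_2-x_3)b_8.
\end{align*}
By \eqref{eq:change}, the last expression is $A(M_4x)+B(M_5x)$. Applying $r$, we obtain $B(y)\ser L=B(M_2y)$ and $2(B(y)\pll L)=B(M_4y)+A(M_5y)$. Finally, neither $\xi\pll\Pi_t$ nor $\xi\ser O$ changes when $\xi$ is twisted, so both operations annihilate $B(y)$.
\end{proof}

\section{Replaceability and Admissibility}

The fifteen partitions of $\{s,\bar s,t,\bar t\}$ fall into eleven orbits under the flip, and the orbit sums form a basis for the links. The twist exchanges $L$ with $L'$ and $I$ with $I'$. It fixes the other seven orbit sums, which are
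\begin{equation}\label{eq:seven}
O,\quad \Pi_s,\quad \Pi_t,\quad \Pi_s\pll\Pi_t,\quad L\pll\Pi_s,\quad L\pll\Pi_t,\quad I\pll\Pi_t.
\end{equation}
We call these seven links, together with $L$, $I$, $L+L'$ and $I+I'$, \emph{irreducible}. The next lemma allows any TTSP piece of a graph to be replaced by irreducible links.

\begin{lemma}\label{lem:replace}
The link of a weighted TTSP graph is a non-negative combination of irreducible links.
\end{lemma}

\begin{proof}
Let $o,l,l',i,i'$ be the coefficients of $O,L,L',I,I'$ in a link $\mu$. Say that $\mu$ is \emph{good} if all its coefficients are non-negative, $l\geq l'$ and $i\geq i'$. The good links are exactly the non-negative combinations of irreducible links. The link of a weighted $K_2$ is good, since it has $l'=i'=0$. By Lemma~\ref{lem:compose}, it remains to show that both connections of good links $\mu_1$ and $\mu_2$ are good. Their coefficients are certainly non-negative.

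For $\mu_1\pll\mu_2$, we have
\begin{align*}
l&=o_1l_2+l_1o_2+l_1l_2,\\
i&=i_1(o_2+2l_2+i_2)+(o_1+2l_1)i_2+2l_1l_2.
\end{align*}
The same formulas hold with primes on every $l$ and $i$, so $l\geq l'$ and $i\geq i'$.

For the series connection, write $\hat\mu=\mu-\mu'=(l-l')\hat L+(i-i')\hat I$. On a link, exchanging $s$ with $\bar s$ has the same effect as the twist. So if $\mu=\mu_1\ser\mu_2$, then $\mu'=\mu_1'\ser\mu_2=\mu_1\ser\mu_2'$ and $\mu=\mu_1'\ser\mu_2'$, whence $2\hat\mu=\hat\mu_1\ser\hat\mu_2$. As $I$ is the identity and $L\ser L=qL+2O$, this gives in particular
\[
\hat I\ser\hat I=2\hat I,\qquad \hat I\ser\hat L=\hat L\ser\hat I=2\hat L,\qquad \hat L\ser\hat L=2q\hat L.
\]
Hence $\hat\mu$ is a non-negative combination of $\hat L$ and $\hat I$, as required.
\end{proof}

The bunkbed inequality will follow from $\ell(x)\geq0$. To carry this through an induction, we embed it in a larger system of inequalities. Write $f=(f_1,f_2,f_3)$, $g=(g_1,g_2,g_3)$ and $\kappa=1-q$, and put
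\begin{align*}
d&=2qx_1+x_3+x_4+4x_6, & h_0&=x_3-\kappa x_4+x_5,\\
\varphi_1(z_1,z_2,z_3)&=2qz_1+2z_2-\kappa z_3, & h_1&=\varphi_1(x_1,x_2,x_3)+x_4+x_5,\\
\varphi_2(z_1,z_2,z_3)&=2qz_1-\kappa z_2+3z_3, & h_2&=\varphi_2(x_1,x_2,x_3)-3\kappa x_4+2x_5.
\end{align*}
A vector $x\in\reals^8$ is \emph{admissible} if
\begin{equation}\label{eq:basic}
x_1,\ x_2,\ x_3,\ x_4,\ x_5,\ f_1,\ f_2,\ f_3,\ g_1,\ g_2,\ g_3,\ d\ \geq\ 0
\end{equation}
and, in the case $q<1$ only,
\begin{equation}\label{eq:extra}
h_0,\ h_1,\ h_2,\ \varphi_1(f),\ \varphi_2(f),\ \varphi_1(g),\ \varphi_2(g)\ \geq\ 0.
\end{equation}
The coordinates $x_6$, $x_7$ and $x_8$ are allowed to be negative. An admissible vector has $\ell\geq0$. It also has $h_0,h_1\geq0$ whatever the value of $q$, because for $q\geq1$ these are non-negative combinations of $x_1,\dots,x_5$.

\begin{lemma}\label{lem:cone}
If $x$ is admissible, then so are $M_1x,\dots,M_5x$.
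\end{lemma}

\begin{proof}
The first five coordinates of each $M_jx$ are non-negative by \eqref{eq:basic}. Substituting $M_jx$ into the other forms of \eqref{eq:basic} gives Table~\ref{tab:forms}, in which $m=d+x_2+x_5$. Every entry is a non-negative combination of $h_0$, $h_1$ and the forms in \eqref{eq:basic}. This completes the proof for $q\geq1$, and in particular for percolation. For $q<1$, the inequalities \eqref{eq:extra} are verified in Appendix~\ref{app}.
\end{proof}

\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
j& f(M_jx) & g(M_jx) & d(M_jx)\\ \hline
1&(f_1,\ f_2,\ f_3)&(2f_1,\ 2f_2,\ 2f_3)&4f_1\\
2&(qf_1+f_2,\ 0,\ qf_3)&(qg_1+g_2,\ 0,\ qg_3)&qd+2g_2\\
3&(g_1,\ g_2,\ g_3)&(2qg_1+g_2+g_3,\ qg_2,\ qg_3)&2qg_1+g_3\\
4&(0,\ 2f_1+2f_2,\ 2f_1+2f_3)&(4x_1+x_2+x_3,\ g_2+2f_2+m,\ g_3+2f_3+m)&2x_1+x_3+x_4\\
5&(0,\ 0,\ 0)&(2x_1+x_3+x_4,\ h_0+x_2+x_5,\ h_1+x_2+x_5)&4x_1+x_2+x_3\\ \hline
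\end{array}
\]
\caption{The forms at $M_jx$, in terms of their values at $x$}
\label{tab:forms}
\end{table}

Let $\mathcal K$ be the set of all $A(x)+B(y)$ with $x$ and $y$ admissible. This is a closed convex cone in $W$. It is invariant under $r$, and it contains $a_1$.

\begin{lemma}\label{lem:links}
If $\xi\in\mathcal K$ and $\mu$ is an irreducible link, then $\xi\pll\mu$, $\xi\ser\mu$ and $\mu\ser\xi$ lie in $\mathcal K$.
\end{lemma}

\begin{proof}
The reversal permutes the irreducible links, so we need only consider $\xi\pll\mu$ and $\xi\ser\mu$. By Lemmas~\ref{lem:action} and~\ref{lem:cone}, the cone contains $\xi\pll\Pi_t$, $\xi\ser O$, $\xi\ser L$ and $\xi\pll L$. By reversal it contains $\xi\pll\Pi_s$, and trivially it contains $\xi\pll O=\xi\ser I=\xi$. The parallel connection of $n$ copies of $L$ is $L+(2^n-2)I$. Dividing by $2^n$ and letting $n\to\infty$ shows that $\xi\pll I\in\mathcal K$. This deals with $O$, $L$ and $I$.

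Each link in \eqref{eq:seven} is one of these three with posts added. Adding a post preserves the conclusion, because $\pll$ is associative and
\[
\xi\ser(\mu\pll\Pi_s)=(\xi\pll\Pi_t)\ser\mu,\qquad \xi\ser(\mu\pll\Pi_t)=(\xi\ser\mu)\pll\Pi_t.
\]

There remain the links $\mu+\mu'$ with $\mu\in\{L,I\}$. If $\eta=A(x)+B(y)$ is in $\mathcal K$, then so are $\eta+\eta'=2A(x)$ and $\eta-\eta'=2B(y)$. For the series connection, $\xi\ser(\mu+\mu')=\eta+\eta'$ with $\eta=\xi\ser\mu$. For the parallel connection, we may treat the two summands of $\xi$ separately, and so assume that $\xi'=\pm\xi$. Then $\xi\pll\mu'=(\xi'\pll\mu)'$ gives $\xi\pll(\mu+\mu')=\eta\pm\eta'$ with $\eta=\xi\pll\mu$. In both cases $\eta\in\mathcal K$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:signal}
For every vertex $u$ of a weighted TTSP graph $G$, the signal $\xi(G,u)$ lies in $\mathcal K$.
\end{proposition}

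\begin{proof}
By Lemmas~\ref{lem:replace} and~\ref{lem:links}, connection with the link of any weighted TTSP graph, in parallel or in series on either side, preserves $\mathcal K$. If $G=K_2$, then $\xi(G,u)$ is $a_1\pll\mu(G)$ or $b_1\pll\mu(G)$, and so lies in $\mathcal K$. Otherwise $G$ is a connection of two smaller TTSP graphs, one of which contains $u$, and we apply induction and Lemma~\ref{lem:compose}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a series--parallel graph with any weighting, and let $q>0$. Then, for all vertices $u$ and $v$ of $G$,
\[
\PP_q(u\conn v)\geq\PP_q(u\conn\bar v).
\]
\end{theorem}

\begin{proof}
Neither side changes if parallel edges of weights $p_1$ and $p_2$ are merged into one of weight $1-(1-p_1)(1-p_2)$, or if vertices and edges of weight $0$ are added. So by Lemma~\ref{lem:ttsp} we may assume that $G$ is a TTSP graph with source $s=v$. By Proposition~\ref{prop:signal}, $\xi(G,u)=A(x)+B(y)$ with $x$ admissible.

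Consider the contribution of a configuration $\omega$ to $\xi(G,u)\ser O=\ell(x)a_1$. It is zero if the cluster of $u$ contains both or neither of $v$ and $\bar v$. Otherwise exactly $k(\omega)-2$ clusters avoid $\{v,\bar v\}$, and the contribution is $\pm w(\omega)q^{k(\omega)-2}a_1$, with the positive sign precisely when $u\conn v$. Therefore
\[
\PP_q(u\conn v)-\PP_q(u\conn\bar v)=\frac{q^2\,\ell(x)}{\sum_\omega w(\omega)q^{k(\omega)}}\geq0.\qedhere
\]
\end{proof}

\section{Conclusion}

Since Theorem~\ref{thm:main} allows every positive $q$, it passes to limits of the random-cluster model. If $p_e/(1-p_e)=q\beta_e$ and $q\to0$, then $\PP_q$ tends to the \emph{arboreal gas}, which chooses a spanning forest with probability proportional to the product of the $\beta_e$ over its edges. Ayyer, Linusson and Ravichandran \cite{ALR} conjecture that this model satisfies the bunkbed inequality on every graph, and our theorem confirms this for series--parallel graphs.

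Edge weights $0$ and $1$ have the effect of deletion and contraction, so the graphs satisfying Conjecture~\ref{conj:weighted} form a minor-closed class. By Theorems~\ref{thm:three} and~\ref{thm:main}, this class contains all graphs of treewidth at most $k$ if and only if $k\leq2$. Each of its excluded minors therefore has a $K_4$ minor, but we do not know what they are. The example in Theorem~\ref{thm:three} relies on unequal vertex weights, and we leave open whether Conjecture~\ref{conj:plain} itself can fail at treewidth three.

\appendix

\section{Calculations for $q<1$}\label{app}

Here we finish the proof of Lemma~\ref{lem:cone}. Let $0<q<1$ and let $x$ be admissible. We show that each form in \eqref{eq:extra} is non-negative at each $M_jx$. A form written without an argument is evaluated at $x$.

The forms $h_0$, $h_1$ and $h_2$ vanish at $M_1x$. Their values at $M_2x$ are $qh_0$, $qh_1$ and $3qh_0+2q(qx_1+x_2)$, and their values at $M_3x$ are $g_3$, $\varphi_1(g)$ and $\varphi_2(g)$. For the other two maps,
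\begin{align*}
h_0(M_4x)&=2x_1+x_2+2x_3+qx_4+2x_5,\\
h_1(M_4x)&=(2+2q)x_1+3x_2+qx_3+2x_4+2x_5,\\
h_2(M_4x)&=h_0+(4+2q)x_1+(1+q)x_2+4x_3+2qx_4+3x_5,\\
h_0(M_5x)&=2qx_1+qx_2+2x_3+x_4+2x_5,\\
h_1(M_5x)&=2qx_1+2x_2+qx_3+3x_4+2x_5,\\
h_2(M_5x)&=h_2+4qx_1+2qx_2+2x_3+(4-2q)x_4+2x_5.
\end{align*}
All of these are non-negative.

For the remaining four forms, let $\varphi(z)=2qz_1+c_2z_2+c_3z_3$ be either $\varphi_1$ or $\varphi_2$. In both cases $c_2\leq2$, and the number $\delta=c_2+c_3-2q$, which is $1-q$ or $2-q$, is positive. From Table~\ref{tab:forms} we obtain the following values, using the identity $m-g_1-2f_1=x_4+x_5-2x_1$ in the last entry.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
j&\varphi(f(M_jx))&\varphi(g(M_jx))\\ \hline
1&\varphi(f)&2\varphi(f)\\
2&q\varphi(f)+q(2-c_2)f_2&q\varphi(g)+q(2-c_2)g_2\\
3&\varphi(g)&q\varphi(g)+2q(qg_1+g_2+g_3)\\
4&2\varphi(f)+2\delta f_1&\varphi(g)+2\varphi(f)+\delta m+2q(2x_1+x_2+x_3+x_4+x_5)\\ \hline
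\end{array}
\]
Finally, $\varphi(f(M_5x))=0$, while
\begin{align*}
\varphi_1(g(M_5x))&=h_2+q(2qx_1+2x_2+qx_3+2x_4+2x_5),\\
\varphi_2(g(M_5x))&=4h_1+q(2x_1+x_2+2x_3+qx_4+2x_5).
\end{align*}
Every one of these values is non-negative, so each $M_jx$ is admissible.

\begin{thebibliography}{99}

\bibitem{ALR} Ayyer, A., Linusson, S., and Ravichandran, M.
\newblock The bunkbed problem and the random cluster model.
\newblock Preprint, 2025.

\bibitem{BK} van den Berg, J., and Kahn, J.
\newblock A correlation inequality for connection events in percolation.
\newblock Ann. Probab. 29 (2001), 123--126.

\bibitem{De} Denart, R.
\newblock The bunkbed conjecture still holds for cactus graphs and for graphs with certain biconnected components.
\newblock Preprint, 2025.

\bibitem{Di} Diestel, R.
\newblock Graph Theory, 5th ed.
\newblock Springer, 2017.

\bibitem{Du} Duffin, R.~J.
\newblock Topology of series-parallel networks.
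\newblock J. Math. Anal. Appl. 10 (1965), 303--318.

\bibitem{GPZ} Gladkov, N., Pak, I., and Zimin, A.
\newblock The bunkbed conjecture is false.
\newblock Proc. Natl. Acad. Sci. USA 122 (2025).

\bibitem{Ha} H\"aggstr\"om, O.
\newblock Probability on bunkbed graphs.
\newblock In Proceedings of FPSAC'03 (2003).

\bibitem{HL} van Hintum, P., and Lammers, P.
\newblock The bunkbed conjecture on the complete graph.
\newblock European J. Combin. 76 (2019), 175--177.

\bibitem{Ho} Hollom, L.
\newblock The bunkbed conjecture is not robust to generalisation.
\newblock European J. Combin. 128 (2025).

\bibitem{HKN} Hutchcroft, T., Kent, A., and Nizi\'c-Nikolac, P.
\newblock The bunkbed conjecture holds in the $p\uparrow1$ limit.
\newblock Combin. Probab. Comput. 32 (2023), 363--369.

\bibitem{Li} Linusson, S.
\newblock On percolation and the bunkbed conjecture.
\newblock Combin. Probab. Comput. 20 (2011), 103--117.

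\bibitem{LiErr} Linusson, S.
\newblock Erratum to `On percolation and the bunkbed conjecture'.
\newblock Combin. Probab. Comput. 28 (2019), 917--918.

\bibitem{MP} Meunier, P., and Pournajafi, P.
\newblock Vertex gluing preserves the bunkbed conjecture.
\newblock Preprint, 2024.

\bibitem{NR} Noble, S.~D., and Royle, G.~F.
\newblock The Merino--Welsh conjecture holds for series--parallel graphs.
\newblock European J. Combin. 38 (2014), 24--35.

\bibitem{Ri} Richthammer, T.
\newblock Bunkbed conjecture for complete bipartite graphs and related classes of graphs.
\newblock Preprint, 2022.

\end{thebibliography}

\end{document}
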